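\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TW}{\mathrm{TW}_c}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eo}{\vec e_1}
\newcommand{\et}{\vec e_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
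\newcommand{\step}[2]{\medskip\noindent\quad Step #1. #2\smallskip\par}

\title{A short construction of the smooth branch of slow travelling waves\\
for the Gross-Pitaevskii equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiron and Pacherie proved that the planar Gross-Pitaevskii equation has a
$C^1$ branch of slow travelling waves close to a pair of distant vortices, and
found the leading term of its derivative in the speed. We give a short proof of
their theorem, which also shows that the branch is $C^\infty$ and sharpens the
error terms. The linearized operator is inverted by the Lax-Milgram theorem.
The distance between the vortices is read from the flux of momentum across the
axis of symmetry.
\end{abstract}

\section{Introduction and statement of the result}

This paper is about the Gross-Pitaevskii equation
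\[ i\partial_t\mathfrak u+\Delta\mathfrak u+(1-|\mathfrak u|^2)\mathfrak u=0
   \quad\text{in }\R_t\times\R^2_x,\qquad
   |\mathfrak u|\to1\ \text{ as }|x|\to\infty, \]
which describes superfluids and Bose-Einstein condensates. Its Hamiltonian is
\[ E(u):=\int_{\R^2}e(u),\qquad e(u):=\frac12|\nabla u|^2+\frac14(1-|u|^2)^2 . \]
A travelling wave of speed $c>0$ is a solution
$\mathfrak u(t,x)=u(x_1,x_2+ct)$. Its profile satisfies
\[ \TW(u):=-ic\partial_2u-\Delta u-(1-|u|^2)u=0 . \]

For $c=0$ there are the vortices of degree $\pm1$,
$V_{\pm1}(x)=\rho_1(r)e^{\pm i\theta}$ with $x=re^{i\theta}$ (see
\cite{CEQ}, \cite{HH}). The point vortex law predicts that two opposite
vortices at distance $2d$ translate together at speed $1/d$. We therefore
compare slow travelling waves with
\[ V(x):=V_1(x-d\eo)\,V_{-1}(x+d\eo). \]
For $2<p\leqslant+\infty$, let $X_p$ be the Banach space defined by the norm
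\[ \|h\|_{X_p}:=\|h\|_{L^p(\R^2)}+\|\nabla h\|_{L^{p-1}(\R^2)} . \]

\begin{theorem}\label{main}
There are $c_0>0$ and a smooth function $c\mapsto d_c$ on $]0,c_0]$, with
\begin{equation}\label{dc}
 d_c=\frac1c+O(c^{1/3}),\qquad
 \nu(c):=-\partial_cd_c=\frac{1+O(c^{1/3})}{c^2},
\end{equation}
such that, for each $0<c\leqslant c_0$, the equation $\TW(u)=0$ has a solution
\[ Q_c=V_1(\cdot-d_c\eo)\,V_{-1}(\cdot+d_c\eo)+\Gamma_c \]
which has finite energy and tends to $1$ at infinity.

Moreover, for each $2<p\leqslant+\infty$ there are $c_0(p),K(p)>0$ such that
\[ c\mapsto Q_c-1\in C^\infty(]0,c_0(p)[,X_p) \]
and, for $0<c<c_0(p)$,
\[ \|\Gamma_c\|_{X_p}\leqslant K(p)\,c,\qquad
   \big\|\partial_cQ_c+\nu(c)\,\partial_dV_{|d=d_c}\big\|_{X_p}
   \leqslant\frac{K(p)}{c}. \]
\end{theorem}

This contains Theorem 1.1 of Chiron and Pacherie \cite{CP1}. There the branch
is $C^1$, the relative errors in \eqref{dc} are $o(1)$, and the last two bounds
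are $o(1)$ and $o(c^{-2})$. The pointwise weighted estimates obtained along the
way in \cite{CP1} are not part of that theorem, and we do not reprove them.

Slow travelling waves were first found variationally by B\'ethuel and Saut
\cite{BS}; see also \cite{BGS}. Existence is now known at almost every subsonic
speed by \cite{BR}, and at every subsonic speed by \cite{GLQW}. These results
do not give a differentiable branch. The gluing method comes from
\cite{DKM} and \cite{LinW}, and it produces waves with more vortices in
\cite{LiuW}. Coercivity and uniqueness for the branch of \cite{CP1} are proved
in \cite{CP2} and \cite{CP3}, which build on \cite{CP1}. To our knowledge,
\cite{CP1} has remained the only proof of the theorem.

The proof in \cite{CP1} has two long parts. The first is a linear theory in
weighted $L^\infty$ spaces, based on pointwise bounds for the Gross-Pitaevskii
kernels. The second is the study of the Lagrange multiplier. Its derivative in
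$d$ has size $c^2$, whereas the direct error estimate is $c^{2-\sigma}$, and
closing this gap takes a second linear theory near one vortex. We keep from
\cite{DKM}, \cite{LinW} and \cite{CP1} the general scheme, the symmetry class,
and the principle that the perturbation is additive near the cores and acts on
the phase far from them. Three changes remove both long parts.
\begin{itemize}
\item The unknown is written $e^{i\phi}(U+b)$, where $U$ is the approximate
solution and $\phi,b$ are linear in a single function $\Phi$. The equation
becomes \emph{polynomial} in $\Phi$. Its smoothness in all variables then
follows from the algebra property of $H^2(\R^2)$.
\item After adding a term of rank one, the linearized operator is
\emph{coercive}, even when conjugated by a weight growing like $|x|^\sigma$,
$\sigma<1$. The transport term is a small perturbation in the energy norm.
\item The multiplier vanishes exactly when the \emph{flux of momentum} across
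the axis $\{x_1=0\}$ does. This flux does not see the cores. Once the modulus
of $V$ has been corrected by Bernoulli's law, the basic estimate on $\Phi$
computes the flux and its derivatives with half a power of $d$ to spare.
\end{itemize}
Each of these tools has a history. The factorization of a phase is modelled on
G\'erard's description of the energy space \cite{Ge}. Coercivity in an energy
norm, with the transport term integrated by parts, is proved in \cite{CP2}
around the already constructed wave. Conjugation by a weight is Agmon's method
\cite{Ag}. Conservation laws are used to locate vortices in \cite{PR}, and our
flux identity is a Hamiltonian identity in the sense of \cite{Gui}. Bernoulli's
law is familiar from formal expansions such as \cite{Neu}.

Apart from textbook analysis, we use only two facts about a single vortex, both
from works on which \cite{CP1} also relies: the decay of $1-\rho_1$, and the
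theorem of del Pino, Felmer and Kowalczyk \cite{DFK}. They are stated in
subsection \ref{ssV}. No result of \cite{CP1}, \cite{CP2} or \cite{CP3} is
used.

Section \ref{sLS} reduces the problem to a scalar equation. This equation is
solved in section \ref{sC}, which gives $d_c$ and $Q_c$. The statements in
$X_p$ are proved in section \ref{sD}.

\medskip

For $z,z'\in\C$ we set $\la z,z'\ra:=\operatorname{Re}(z\overline{z'})$. If
both entries are in $\C^2$ we sum over the components, and if only one is, the
result is a vector of $\R^2$. We write $X.Y:=X_1Y_1+X_2Y_2$ for $X,Y\in\C^2$.
Linear means $\R$-linear. Integrals and norms are over $\R^2$ unless otherwise
indicated. Constants $K$ may depend on $p$, on the exponent $\sigma$ introduced
below and on the order of a derivative, but not on $x$, $d$ or $c$. We fix a
smooth function $\chi:\R_+\to[0,1]$ equal to $0$ on $[0,2]$ and to $1$ on
$[3,+\infty[$.

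\section{Lyapunov-Schmidt reduction}\label{sLS}

We build the approximate solution in subsection \ref{ssV}. The equation on the
perturbation is written in subsection \ref{ssP} and placed in suitable spaces
in subsection \ref{ssN}. Its linear part is inverted in subsection \ref{ssL},
and it is solved up to a multiplier in subsection \ref{ssR}.

\subsection{Vortices and the approximate solution}\label{ssV}

By \cite{CEQ} and \cite{HH}, $V_1$ is smooth, $0<\rho_1(r)<1$ for $r>0$, and
$1-\rho_1(r)=O(r^{-2})$ at infinity. The last estimate can be differentiated.

\begin{lemma}\label{profile}
For every multi-index $\alpha$ and $|x|\geqslant1$,
$|\partial^\alpha(1-\rho_1(|x|))|\leqslant K|x|^{-2-|\alpha|}$. In particular
$|\partial^\alpha V_{\pm1}|\leqslant K(1+|x|)^{-|\alpha|}$ on $\R^2$.
\end{lemma}

The short proof is in Appendix \ref{app}. The second fact we need is the
stability and nondegeneracy of $V_1$ (see also \cite{Mi}).

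\begin{theorem}[\cite{DFK}]\label{DFK}
Let $\Phi\in H^1_{\rm loc}(\R^2,\C)$ satisfy
$\int|\nabla\Phi|^2+(1-|V_1|^2)|\Phi|^2+\la V_1,\Phi\ra^2<+\infty$. Then
\[ \cB_{V_1}(\Phi):=\int|\nabla\Phi|^2-(1-|V_1|^2)|\Phi|^2+2\la V_1,\Phi\ra^2
   \geqslant0, \]
and equality holds only if
$\Phi\in\operatorname{Span}_\R(\partial_1V_1,\partial_2V_1)$.
\end{theorem}

Our parameter is $\tau=(d,s)$, with $d$ large and $|s|<2$. The speed is
\[ c:=\frac1{d+s}. \]
We write $x\mp d\eo=z_\pm=r_\pm e^{i\theta_\pm}$ and $V_\pm:=V_{\pm1}(z_\pm)$,
so that $V=V_+V_-$. We also set
\[ \tilde r:=\min(r_+,r_-),\qquad \ell:=1+\tilde r,\qquad \Lambda:=d+|x|,\qquad
   m:=\frac1{d\Lambda\ell^2}. \]
Note that $\ell\leqslant2\Lambda$ and
$d\leqslant\Lambda\leqslant3\max(d,\ell)\leqslant3d\ell$. For a smooth function
$f(x,\tau)$ and a positive function $\mu$, we write
\[ f=\cO(\mu)\quad\text{if}\quad
   |\partial_x^\alpha\partial_\tau^jf|\leqslant K\mu\,\ell^{-|\alpha|}
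   \ \text{ for all }\alpha,j. \]
Thus $\cO(\mu)\cO(\mu')=\cO(\mu\mu')$, $\nabla\cO(\mu)=\cO(\mu/\ell)$ and
$\partial_\tau\cO(\mu)=\cO(\mu)$. For instance $c=\cO(d^{-1})$ and
$c-1/d=\cO(d^{-2})$.

A function $f$ is called \emph{symmetric} if
\[ f(x_1,x_2)=f(-x_1,x_2)=\overline{f(x_1,-x_2)} . \]
The function $V$ is symmetric, and $\TW$ preserves this class.

\begin{lemma}\label{ansatz}
Let $\beta:=-\frac12\la V,\TW(V)\ra$ and $U:=(1+\beta)V$. Then $U$ is
symmetric,
\[ \beta=\cO(\Lambda^{-2})\qquad\text{and}\qquad \TW(U)=\cO(m). \]
Furthermore
\begin{equation}\label{Uest}
 U=\cO(1),\quad 1-|U|^2=\cO(\ell^{-2}),\quad \partial_\tau U=\cO(\ell^{-1}),
 \quad \nabla U=\cO\Big(\frac d{\ell\Lambda}\Big),
\end{equation}
the same holds for $V$, and $U(\cdot+d\eo)\to V_1$ in $C^1_{\rm loc}$ as
$d\to\infty$, uniformly in $s$.
\end{lemma}

\begin{proof}
By symmetry we work in $\{x_1\geqslant0\}$, where $\ell=1+r_+$ and
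$\Lambda/2\leqslant r_-\leqslant\Lambda$. There, by Lemma \ref{profile},
\[ V_\pm=\cO(1),\quad 1-|V_+|^2=\cO(\ell^{-2}),\quad
   1-|V_-|^2=\cO(\Lambda^{-2}),\quad
   \nabla V_-=-iV_-\nabla\theta_-+\cO(\Lambda^{-3}). \]
If plane vectors are identified with complex numbers, then
$\nabla\theta_\pm=i/\overline{z_\pm}$. Hence
$\nabla\theta_-=\cO(\Lambda^{-1})$ and
\[ \nabla\theta_+-\nabla\theta_-=\frac{2id}{\overline{z_+}\,\overline{z_-}},
   \qquad
   \nabla\theta_--\frac{\et}{2d}=-\frac{i\,\overline{z_+}}{2d\,\overline{z_-}} . \]
The first identity gives $\nabla V=\cO(d/(\ell\Lambda))$ for $r_+\geqslant1$,
and this bound is clear for $r_+\leqslant1$. The other estimates \eqref{Uest}
for $V$, and the convergence $V(\cdot+d\eo)\to V_1$, follow directly from Lemma
\ref{profile}. The second identity, with $c-1/d=\cO(d^{-2})$ and
$\Lambda\leqslant3d\ell$, shows that the real vector field
\[ A:=\nabla\theta_--\frac c2\et\qquad\text{satisfies}\qquad
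   A=\cO\Big(\frac{\ell}{d\Lambda}\Big). \]

Using the equation of $V_\pm$, we write the error of $V$ in two ways:
\begin{align*}
 \TW(V)&=-2\nabla V_+.\nabla V_--ic\partial_2V+(1-|V_+|^2)(1-|V_-|^2)V\\
       &=2iV_-\nabla V_+.A-cV\partial_2\theta_-+\cO(m).
\end{align*}
The first line is $\cO(\ell^{-1}\Lambda^{-1})$ and the second is
$\cO(d^{-1}\Lambda^{-1})$. So $\TW(V)=\cO(\Lambda^{-2})$ and
$\beta=\cO(\Lambda^{-2})$. This transfers \eqref{Uest} and the convergence from
$V$ to $U$. The second line also gives
\[ \la iV,\TW(V)\ra=|V_-|^2\,\nabla|V_+|^2.A+\cO(m)=\cO(m). \]
Since $z=\la V,z\ra V+\la iV,z\ra iV+(1-|V|^2)z$ for all $z\in\C$, we obtain
$\TW(V)=-2\beta V+\cO(m)$. Finally,
\[ \TW(U)=(1+\beta)\TW(V)+(1+\beta)(2\beta+\beta^2)|V|^2V
   -V\Delta\beta-2\nabla V.\nabla\beta-icV\partial_2\beta . \]
The first two terms are $-2\beta V+\cO(m)$ and $2\beta V+\cO(m)$, and the last
three are $\cO(m)$.
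\end{proof}

\subsection{The equation on the perturbation}\label{ssP}

To a symmetric function $\Phi$ we attach
\begin{equation}\label{abphi}
 a:=\la U,\Phi\ra,\qquad \phi:=\la iU,\Phi\ra,\qquad
 b:=\Phi-i\phi U=aU+(1-|U|^2)\Phi .
\end{equation}
Then $b$ is symmetric, $\la U,b\ra=a$, and $\phi$ is even in $x_1$ and odd in
$x_2$. The same quantities for a second function $\Theta$ are denoted by
$a',\phi',b'$. We look for a travelling wave of the form
\[ u:=e^{i\phi}v,\qquad v:=U+b . \]
The phase enters the equation only through its derivatives:
\begin{equation}\label{G}
 G:=e^{-i\phi}\,\TW(u)=\TW(v)-2i\nabla\phi.\nabla v-iv\Delta\phi
   +|\nabla\phi|^2v+cv\partial_2\phi .
\end{equation}
Conservation of mass reads $\la iv,G\ra=\la iu,\TW(u)\ra=-\dv J$, where
\[ J:=\la iv,\nabla v\ra+|v|^2\nabla\phi+\frac c2|v|^2\et . \]
To take advantage of this divergence, we replace $G$ by the symmetric function
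\[ F(\Phi,\tau):=G+iU\la ib,G\ra . \]
Pointwise, $\la F,\Theta\ra=\la G,\Theta+i\phi'b\ra
=\la G,b'\ra+\phi'\la iv,G\ra$. Hence, for $\Theta\in C_c^\infty$,
\begin{equation}\label{weak}
 \int\la F,\Theta\ra=\int\la G,b'\ra+J.\nabla\phi' .
\end{equation}
The functions $G$, $J$ and $F$ are polynomials of degree at most four in the
real components of
\[ \xi:=(b,\nabla b,\nabla^2b,\nabla\phi,\nabla^2\phi), \]
with coefficients that are $\cO(1)$. We write $G_k,J_k,F_k$ for their
homogeneous parts of degree $k$. Then $F_0=\TW(U)$, and \eqref{weak} holds
degree by degree.

We shall need the linear part. Let
$\cD\Phi:=\nabla b+iU\nabla\phi=\nabla\Phi-i\phi\nabla U$. We have
\begin{align*}
 G_1&=-\dv\cD\Phi-i\nabla\phi.\nabla U-(1-|U|^2)b+2aU-ic\partial_2b+cU\partial_2\phi,\\
 J_1&=\la iU,\cD\Phi\ra+\la\nabla U,ib\ra+ca\,\et .
\end{align*}
By \eqref{weak}, $\int\la F_1\Phi,\Theta\ra=\cB(\Phi,\Theta)$, where
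\begin{equation}\label{B}
\begin{split}
 \cB(\Phi,\Theta):=\int&\la\cD\Phi,\cD\Theta\ra+2aa'-(1-|U|^2)\la b,b'\ra
   +\la\nabla U,ib\ra.\nabla\phi'+\la\nabla U,ib'\ra.\nabla\phi\\
  &+c\big(a\partial_2\phi'+a'\partial_2\phi-\la i\partial_2b,b'\ra\big).
\end{split}
\end{equation}
Substituting $b=\Phi-i\phi U$ in $G_1$, we also find
\begin{equation}\label{F1}
 F_1\Phi=-\Delta\Phi-ic\partial_2\Phi-(1-|U|^2)\Phi+2aU
   -i\phi\,\TW(U)+iU\la ib,\TW(U)\ra .
\end{equation}

Moving the two vortices apart gives an approximate kernel of $F_1$. To remove
it, we set
\[ \zeta(y):=(1-\chi(3|y|))\,\partial_1V_1(y),\qquad
   Z(x):=\zeta(|x_1|-d,x_2),\qquad \lambda(\Phi):=\int\la Z,\Phi\ra . \]
The function $Z$ is symmetric, $\cO(1)$, and supported in
$\{\tilde r\leqslant1\}$. In this section we solve
\begin{equation}\label{pen}
 F(\Phi,\tau)+\lambda(\Phi)Z=0 ,
\end{equation}
whose linear part is $\cL\Phi:=F_1\Phi+\lambda(\Phi)Z$.

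\subsection{The norms}\label{ssN}

Let $\cH$ be the real Hilbert space of symmetric $\Phi\in H^1_{\rm loc}$ such
that
\[ \|\Phi\|_\cH^2:=\int\fn<+\infty,\qquad
   \fn:=|\nabla\Phi|^2+a^2+\frac{|\Phi|^2}{\ell^2}. \]
Truncation by $1-\chi(|x|/R)$ and mollification show that symmetric functions
in $C_c^\infty$ are dense in $\cH$. For a symmetric $h$, $\|h\|_{\cH'}$ is the
supremum of $\int\la h,\Theta\ra$ over such test functions with
$\|\Theta\|_\cH\leqslant1$. From \eqref{Uest} and \eqref{abphi},
\begin{equation}\label{pt}
 |b|+|\nabla b|+|\nabla a|+|\nabla\phi|+|\phi|/\ell\leqslant K\fn^{1/2}.
\end{equation}

Fix $3/4\leqslant\sigma<1$ and define
\[ \omega(x):=\exp\Big(\sigma\int_0^{|x|/d}\chi(r)\frac{dr}r\Big),\qquad
   g:=\frac{\nabla\omega}\omega=\sigma\chi\Big(\frac{|x|}d\Big)\frac x{|x|^2}. \]
The weight $\omega$ equals $1$ for $|x|\leqslant2d$, in particular on the
support of $Z$. It is comparable to $(\Lambda/d)^\sigma$, and
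$g=\cO(\ell^{-1})$, $\omega^{-1}=\cO(1)$. The Banach spaces $\cE_*$ and
$\cE_{**}$ consist of the symmetric functions for which
\[ \|\Phi\|_*:=\|\omega\Phi\|_\cH+\|\nabla(\omega\Phi)\|_{H^3},\qquad
   \|h\|_{**}:=\|\omega h\|_{\cH'}+\|\omega h\|_{H^2} \]
are respectively finite. We also use the space $\cA$ with norm
$\|\omega f\|_{H^2}$. Because $H^2(\R^2)$ is an algebra, the product on $\cA$
and the multiplication by an $\cO(1)$ function are bounded uniformly in $\tau$.

These norms depend on $\tau$, but the spaces do not. Indeed, between two
parameters with $|d-d'|\leqslant1$, the function $U$ changes by at most
$K/\ell$, the two functions $\ell$ are comparable, and the quotients of the two
weights have $k$-th derivatives bounded by $K\ell^{-k}$. The two sets of norms
are therefore equivalent, with uniform constants. We can thus differentiate in
$\tau$ within fixed spaces. A derivative taken at $\tau$ is measured in the
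norms at $\tau$, and the weight is never differentiated in $\tau$.

We call a family of multilinear maps \emph{uniformly smooth} if it is
$C^\infty$ in $\tau$ and each of its derivatives, including that of order zero,
is bounded independently of $\tau$. For the maps below, Taylor's formula shows
that it is enough to bound the maps obtained by differentiating the
coefficients.

\begin{lemma}\label{lin}
For $k\geqslant0$ and $f=\cO(\ell^{-1})$,
\[ \|f\Phi\|_{H^{k+1}}+\|a\|_{H^{k+1}}+\|b\|_{H^{k+1}}+\|\nabla\phi\|_{H^k}
   \leqslant K\big(\|\Phi\|_\cH+\|\nabla\Phi\|_{H^k}\big). \]
The same bound holds for the derivatives of $b$ and $\nabla\phi$ in $\tau$, at
fixed $\Phi$. The map $\Phi\mapsto\xi$ is uniformly smooth from $\cE_*$ to
$\cA$.
\end{lemma}

\begin{proof}
The bound on $f\Phi$ is Leibniz's rule. The other three follow from it, since
$\nabla a=\la U,\nabla\Phi\ra+\la\nabla U,\Phi\ra$,
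$\nabla\phi=\la iU,\nabla\Phi\ra+\la i\nabla U,\Phi\ra$ and
$b=aU+(1-|U|^2)\Phi$. By \eqref{Uest}, the derivatives in $\tau$ of $\phi$ and
of $b=\Phi-i\phi U$ are linear in $\Phi$ with coefficients $\cO(\ell^{-1})$, so
they are covered too. For the last statement, apply these bounds with $k=3$ to
$\omega\Phi$, whose associated functions are $\omega b$ and $\omega\phi$, and
use $\omega\nabla h=\nabla(\omega h)-g\,\omega h$.
\end{proof}

\begin{lemma}\label{poly}
For $1\leqslant k\leqslant4$, the $k$-linear map associated with $F_k$ is
uniformly smooth from $\cE_*^k$ to $\cE_{**}$, and so is
$\Phi\mapsto\lambda(\Phi)Z$ from $\cE_*$ to $\cE_{**}$. Moreover
$\tau\mapsto F_0$ is smooth in $\cE_{**}$, and
\[ \|\partial_\tau^jF_0\|_{**}\leqslant K\delta\quad\text{for all }j,\qquad
   \text{where }\ \delta:=d^{-2}\sqrt{\ln d}. \]
\end{lemma}

\begin{proof}
For $k\geqslant1$, Lemma \ref{lin} and the algebra property show that $G_k$,
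$J_k$ and $F_k$ are uniformly smooth with values in $\cA$. For the dual norm,
\eqref{weak} gives
\[ \int\la\omega F_k,\Theta\ra
   =\int\la\omega G_k,b'\ra+\omega J_k.(\nabla\phi'+g\phi'). \]
By Lemma \ref{lin}, the functions $b'$, $\nabla\phi'$, $\phi'$ and their
derivatives in $\tau$ are bounded by $K\|\Theta\|_\cH$, the first two in $L^2$
and the last one in $L^2$ after multiplication by $g$. This proves the claim on
$F_k$. The claim on $\lambda(\Phi)Z$ is clear from the support of $Z$.

Finally $\|h\|_{\cH'}\leqslant\|\ell h\|_{L^2}$ and $F_0=\cO(m)$. Since
$\sigma<1$,
\[ \|\partial_\tau^jF_0\|_{**}^2\leqslant K\|\omega\ell m\|_{L^2}^2
   \leqslant\frac K{d^4}\int_{\{|x|\leqslant3d\}}\frac1{\ell^2}
   +\frac K{d^{2+2\sigma}}\int_{\{|x|\geqslant3d\}}|x|^{2\sigma-4}
   \leqslant K\delta^2 .\qedhere \]
\end{proof}

\subsection{Invertibility of the linearized operator}\label{ssL}

The conjugated operator $\omega\cL\omega^{-1}$ corresponds to the bilinear form
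\[ \cB_\sigma(\Phi,\Theta):=\cB(\omega^{-1}\Phi,\omega\Theta)
   +\lambda(\Phi)\lambda(\Theta). \]
We have $\cD(\omega^{\pm1}\Phi)=\omega^{\pm1}(\cD\Phi\pm g\Phi)$, and similarly
for $\nabla\phi$ and $\nabla b$. The factors $\omega^{\pm1}$ therefore cancel
in \eqref{B}, and \eqref{pt} shows that $\cB_\sigma$ is bounded on
$\cH\times\cH$, uniformly in $\tau$. On the diagonal the terms linear in $g$
cancel as well, which leaves
\begin{equation}\label{diag}
 \cB_\sigma(\Phi,\Phi)=\lambda(\Phi)^2+\int\fq-|g|^2|\Phi|^2
   +c\big(2a\partial_2\phi-\la i\partial_2b,b\ra\big),
\end{equation}
with
\[ \fq:=|\cD\Phi|^2+2a^2-(1-|U|^2)|b|^2+2\la\nabla U,ib\ra.\nabla\phi . \]

\begin{proposition}\label{coer}
There are $d_0,\kappa>0$, depending only on $\sigma$, such that
$\cB_\sigma(\Phi,\Phi)\geqslant\kappa\|\Phi\|_\cH^2$ for all $d>d_0$, $|s|<2$
and $\Phi\in\cH$.
\end{proposition}

\begin{proof}
We first bound the form from below away from the cores. We then compare it with
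$\cB_{V_1}$, and conclude by compactness.

\step{1}{Outer estimates.}
Let $\fp:=|\nabla a|^2+|\nabla\phi|^2+a^2$. From \eqref{Uest} and
\eqref{abphi},
\[ |\cD\Phi-U(\nabla a+i\nabla\phi)|\leqslant K\fn^{1/2}/\ell,\qquad
   |\Phi|^2=a^2+\phi^2+(1-|U|^2)|\Phi|^2\leqslant\phi^2+K\fn . \]
With \eqref{pt} and $\nabla\Phi=\cD\Phi+i\phi\nabla U$, this gives, pointwise,
\begin{equation}\label{qp}
 \fq\geqslant\fp-K\frac\fn\ell,\qquad
 \fn\leqslant K\Big(\fp+\frac{\phi^2}{\ell^2}+\frac\fn\ell\Big).
\end{equation}
Being odd in $x_2$, $\phi$ has mean zero on every circle centred on the
$x_1$-axis. Wirtinger's inequality on the circles centred at $\pm d\eo$ and at
$0$ yields
\[ \int\frac{\phi^2}{\ell^2}\leqslant2\int|\nabla\phi|^2,\qquad
   \int|g|^2\phi^2\leqslant\sigma^2\int_{\{|x|>2d\}}\frac{\phi^2}{|x|^2}
   \leqslant\sigma^2\int_{\{|x|>2d\}}|\nabla\phi|^2 . \]
The first inequality and \eqref{qp} give
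\begin{equation}\label{norm}
 \|\Phi\|_\cH^2\leqslant K\int\Big(\fp+\frac\fn\ell\Big).
\end{equation}
We insert the second one in \eqref{diag}, and use $c+|g|\leqslant K/d$. For
$1\leqslant R<d$ and $\|\Phi\|_\cH=1$, we get
\begin{equation}\label{split}
 \cB_\sigma(\Phi,\Phi)\geqslant\lambda(\Phi)^2+2\int_{\{r_+<R\}}\fq
   +(1-\sigma^2)\int_{\{\tilde r>R\}}\fp-\frac KR .
\end{equation}

\step{2}{The form of one vortex.}
Let $\Phi\in H^1_{\rm loc}$, and define $a,\phi,b$ and the densities
$\fn_1,\fq_1$ as above, with $V_1$ in place of $U$ and $1+|x|$ in place of
$\ell$. We claim that
\begin{equation}\label{one}
 \int\fq_1=\cB_{V_1}(\Phi)\quad\text{if }\fn_1\in L^1 .
\end{equation}
Indeed, the difference between $\fq_1$ and the integrand of $\cB_{V_1}$ is
\[ \phi^2|\nabla V_1|^2-2\phi\la i\nabla V_1,\nabla\Phi\ra
   +(1-|V_1|^2)(2-|V_1|^2)\phi^2+2\la\nabla V_1,ib\ra.\nabla\phi . \]
Since $\Delta V_1=-(1-|V_1|^2)V_1$, this equals
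$\dv\la\nabla V_1,2i\phi\Phi+\phi^2V_1\ra$. The divergence is integrable, and
the vector field is bounded by $K(1+|x|)\fn_1$. Testing against
$1-\chi(|x|/R)$ and letting $R\to\infty$ proves \eqref{one}.

\step{3}{Conclusion.}
If the proposition is false, there are parameters with $d_n\to\infty$ and
functions $\Phi_n$ with $\|\Phi_n\|_\cH=1$ and
$\limsup\cB_\sigma(\Phi_n,\Phi_n)\leqslant0$. Along a subsequence,
$\widetilde\Phi_n:=\Phi_n(\cdot+d_n\eo)$ converges to some $\Phi_\infty$,
weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By lower
semicontinuity $\fn_1(\Phi_\infty)\in L^1$, so that Theorem \ref{DFK} and
\eqref{one} apply to $\Phi_\infty$.

The density $\fq$ is $|\nabla\Phi|^2$ plus terms containing at most one
derivative of $\Phi$, and $U(\cdot+d_n\eo)\to V_1$ in $C^1_{\rm loc}$. Passing
to the limit in \eqref{split}, we obtain for every $R\geqslant1$
\begin{multline}\label{lim}
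 4\Big(\int\la\zeta,\Phi_\infty\ra\Big)^2+2\int_{\{|x|<R\}}\fq_1(\Phi_\infty)\\
 +\limsup_{n\to\infty}\Big[2\int_{\{|x|<R\}}|\nabla(\widetilde\Phi_n-\Phi_\infty)|^2
 +(1-\sigma^2)\int_{\{\tilde r>R\}}\fp(\Phi_n)\Big]\leqslant\frac KR .
\end{multline}
Dropping the bracket and letting $R\to\infty$ gives
$4(\int\la\zeta,\Phi_\infty\ra)^2+2\cB_{V_1}(\Phi_\infty)\leqslant0$. By
Theorem \ref{DFK},
$\Phi_\infty=\alpha_1\partial_1V_1+\alpha_2\partial_2V_1$ and
$\int\la\zeta,\Phi_\infty\ra=0$. The symmetry
$\Phi_\infty(x_1,-x_2)=\overline{\Phi_\infty(x)}$ forces $\alpha_2=0$. Then
$\alpha_1=0$, because $\int\la\zeta,\partial_1V_1\ra>0$. Hence
$\Phi_\infty=0$.

Now \eqref{lim} and the convergence in $L^2_{\rm loc}$ show that
\[ \limsup_{n\to\infty}\Big[\int_{\{\tilde r<R\}}\fn(\Phi_n)
   +\int_{\{\tilde r>R\}}\fp(\Phi_n)\Big]\leqslant\frac KR . \]
Since $\fp\leqslant K\fn$ and $\int_{\{\tilde r>R\}}\fn/\ell\leqslant1/R$,
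inequality \eqref{norm} gives $1\leqslant K/R$. This is absurd for large $R$.
\end{proof}

\begin{proposition}\label{inv}
For $d>d_0$, the operator $\cL:\cE_*\to\cE_{**}$ is an isomorphism, and its
inverse is bounded uniformly in $\tau$.
\end{proposition}

\begin{proof}
Let $h\in\cE_{**}$. By Proposition \ref{coer} and the Lax-Milgram theorem,
there is a unique $\Psi\in\cH$ such that
$\cB_\sigma(\Psi,\Theta)=\int\la\omega h,\Theta\ra$ for all symmetric
$\Theta\in C_c^\infty$, and $\|\Psi\|_\cH\leqslant K\|h\|_{**}$. This relation
is equivalent to $\cL(\omega^{-1}\Psi)=h$ in the sense of distributions, since
both sides are symmetric. By \eqref{F1}, it takes the form
\[ \Delta\Psi=-\omega h+\lambda(\Psi)Z+2\la U,\Psi\ra U
   +\cO(1)\nabla\Psi+\cO(\ell^{-1})\Psi, \]
where the last two terms are linear expressions with the indicated
coefficients. By Lemma \ref{lin}, for $k=0,1,2$,
\[ \|\nabla\Psi\|_{H^{k+1}}
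   \leqslant K\big(\|\nabla\Psi\|_{H^k}+\|\Delta\Psi\|_{H^k}\big)
   \leqslant K\big(\|h\|_{**}+\|\nabla\Psi\|_{H^k}\big). \]
Applying this three times, we find that $\Phi=\omega^{-1}\Psi$ belongs to
$\cE_*$, with $\|\Phi\|_*\leqslant K\|h\|_{**}$.
\end{proof}

\subsection{Reduction to a scalar equation}\label{ssR}

\begin{proposition}\label{fix}
There are $\varepsilon,d_0>0$, depending only on $\sigma$, such that for
$d>d_0$ and $|s|<2$ equation \eqref{pen} has exactly one solution $\Phi_\tau$
with $\|\Phi_\tau\|_*\leqslant\varepsilon$. The map $\tau\mapsto\Phi_\tau$ is
$C^\infty$ with values in $\cE_*$, and
\begin{equation}\label{Phi}
 \|\Phi_\tau\|_*+\|\partial_\tau\Phi_\tau\|_*\leqslant K\delta .
\end{equation}
For $d$ large, depending on $\sigma$, $\Phi_\tau$ is the solution obtained for
$\sigma=3/4$.
\end{proposition}

\begin{proof}
With $N:=F_2+F_3+F_4$, equation \eqref{pen} reads
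$\Phi=-\cL^{-1}(F_0+N(\Phi))$. By Lemma \ref{poly} and Proposition \ref{inv},
we can choose $\varepsilon$ independent of $\tau$ such that $\cL^{-1}N$ is
$\frac12$-Lipschitz on the ball of radius $\varepsilon$. Also
$\|\cL^{-1}F_0\|_*\leqslant K\delta\leqslant\varepsilon/2$ for $d$ large. The
contraction principle gives a unique solution in this ball, and
$\|\Phi_\tau\|_*\leqslant K\delta$.

The left side of \eqref{pen} is $C^\infty$ in $(\Phi,\tau)$. Its differential
$\cL+dN(\Phi_\tau)$ has a uniformly bounded inverse. The implicit function
theorem and uniqueness show that $\Phi_\tau$ is $C^\infty$ in $\tau$. Moreover
\[ (\cL+dN(\Phi_\tau))\,\partial_\tau\Phi_\tau
   =-\partial_\tau F_0-(\partial_\tau\cL)\Phi_\tau-(\partial_\tau N)(\Phi_\tau), \]
and the right side has norm at most $K\delta$ by Lemma \ref{poly}.

The quotient of the weights for $3/4$ and for $\sigma$ is $\cO(1)$. So
$\Phi_\tau$ also has norm at most $K\delta$ for the exponent $3/4$, and the last
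statement follows from uniqueness.
\end{proof}

\section{Construction of the travelling wave}\label{sC}

In this section $\sigma=3/4$, and $u=e^{i\phi}v$ is built on $\Phi_\tau$. By
Lemma \ref{lin} and \eqref{Phi},
\begin{equation}\label{xi}
 \|\omega\xi\|_{H^2}+\|\omega\,\partial_\tau\xi\|_{H^2}\leqslant K\delta,
\end{equation}
where $\partial_\tau$ is now the total derivative. In particular $u$ is bounded
and of class $C^2$. It has finite energy, because
\[ |\nabla u|=|\nabla U+\nabla b+iv\nabla\phi|\in L^2,\qquad
   1-|u|^2=1-|U|^2-2\la U,b\ra-|b|^2\in L^2 \]
by \eqref{Uest} and \eqref{xi}. It remains to choose $s$ so that
$\lambda(\Phi_\tau)=0$.

\subsection{The flux of momentum across the axis}

We define
\[ \cF(\tau):=\int_\R\Big(e(u)+\frac c2\la iu,\partial_2u\ra\Big)(0,x_2)\,dx_2 . \]

\begin{lemma}\label{flux}
This integral converges absolutely and is a smooth function of $\tau$. The
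remainder $\mathcal R:=\cF-\pi(1/d-c)$ satisfies
\[ |\mathcal R|+|\partial_\tau\mathcal R|\leqslant Kd^{-5/2}\sqrt{\ln d}. \]
\end{lemma}

\begin{proof}
On the axis $\{x_1=0\}$ we have $\partial_1u=0$ and $\ell\geqslant\Lambda/2$.
The integrand is therefore
\[ \frac12|\partial_2v+iv\partial_2\phi|^2+\frac14(1-|v|^2)^2
   +\frac c2\la iv,\partial_2v+iv\partial_2\phi\ra, \]
a polynomial in $\xi$ with coefficients $\cO(1)$.

To compute its constant term, note that $U=|U|e^{i(\theta_+-\theta_-)}$ on the
axis, with
\[ |U|=1+\cO(\Lambda^{-2}),\qquad
   \partial_2(\theta_+-\theta_-)=-\gamma,\qquad\gamma:=\frac{2d}{d^2+x_2^2}. \]
The constant term is thus
\[ \frac12|U|^2\gamma(\gamma-c)+\frac12(\partial_2|U|)^2+\frac14(1-|U|^2)^2
   =\frac12\gamma(\gamma-c)+\cO(\Lambda^{-4}). \]
As $\int_\R\gamma=2\pi$ and $\int_\R\gamma^2=2\pi/d$, its integral is
$\pi(1/d-c)$, up to an error bounded by $Kd^{-3}$ together with its derivatives
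in $\tau$.

For the other terms we use \eqref{xi}, the trace theorem and the embedding
$H^2\subset L^\infty$. On the axis, $\xi$ and $\partial_\tau\xi$ are bounded by
$K\delta$ in $L^2(\R)\cap L^\infty(\R)$. They are bounded by $Kd^{1/2}\delta$
in $L^1(\R)$, since $\|\omega^{-1}\|_{L^2(\R)}\leqslant Kd^{1/2}$. For the same
reason $\tau\mapsto\xi$ is smooth with values in $L^1(\R)\cap L^\infty(\R)$.
Every linear term carries a factor $\partial_2U$, $1-|U|^2$ or $c$, and these
are $\cO(1/d)$ on the axis. The linear terms thus contribute at most
$Kd^{-1/2}\delta$ to $|\mathcal R|+|\partial_\tau\mathcal R|$. The terms of
higher degree contribute at most $K\delta^2$.
\end{proof}

\begin{lemma}\label{mult}
For $d$ large, $\cF(\tau)=0$ implies $\TW(u)=0$.
\end{lemma}

\begin{proof}
Conservation of momentum is the pointwise identity
\[ \la\TW(u),\partial_1u\ra
   =\partial_1\Big(e(u)+\frac c2\la iu,\partial_2u\ra\Big)
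   -\dv\la\nabla u,\partial_1u\ra-\frac c2\partial_2\la iu,\partial_1u\ra . \]
We multiply it by $1-\chi(|x|/R)$ and integrate over $\{x_1>0\}$. The terms
containing the gradient of the cutoff are bounded by
\[ \frac KR\int_{\{2R<|x|<3R\}}\big(e(u)+|\nabla u|\big)
   \leqslant\frac KRE(u)+K\|\nabla u\|_{L^2(\{|x|>2R\})}, \]
which tends to $0$ as $R\to\infty$. Since $\partial_1u=0$ on the axis, the
boundary term tends to $-\cF(\tau)$.

On the other hand, with $\lambda=\lambda(\Phi_\tau)$, equation \eqref{pen} says
that $G=-\lambda Z-iU\la ib,G\ra$. As $|b|\leqslant K\delta$, we get pointwise
\[ |G|\leqslant2|\lambda||Z|,\qquad|G+\lambda Z|\leqslant K\delta|\lambda||Z| . \]
In particular $G$ is supported in $\{\tilde r\leqslant1\}$. On
$\{r_+\leqslant1\}$ we have
$e^{-i\phi}\partial_1u=\partial_1v+iv\partial_1\phi
=\partial_1V_1(\cdot-d\eo)+o(1)$ uniformly as $d\to\infty$. Therefore
\[ \cF(\tau)=-\int_{\{x_1>0\}}\la G,e^{-i\phi}\partial_1u\ra
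   =\lambda\Big(\int\la\zeta,\partial_1V_1\ra+o(1)\Big). \]
The last factor is positive for $d$ large. If $\cF(\tau)=0$, then $\lambda=0$,
and hence $G=0$.
\end{proof}

\subsection{Choice of $d_c$ and definition of $Q_c$}\label{ssd}

Since $1/d-c=s/(d(d+s))$, Lemma \ref{flux} gives
\[ \frac{d(d+s)}\pi\,\cF(d,s)=s+f(d,s),\qquad
   |f|+|\partial_df|+|\partial_sf|\leqslant Kd^{-1/2}\sqrt{\ln d}, \]
with $f$ smooth. For $d$ large, the right side is strictly increasing in $s$
and changes sign on $[-1,1]$. It has a single zero $s(d)$. By the implicit
function theorem this zero is smooth in $d$, and for $d$ large
\[ |s(d)|+|s'(d)|\leqslant d^{-1/3}. \]
Thus $d\mapsto d+s(d)$ is an increasing diffeomorphism between two
neighbourhoods of $+\infty$. For $c_0$ small and $0<c\leqslant c_0$, we define
$d_c$ by
\[ d_c+s(d_c)=\frac1c . \]
The function $c\mapsto d_c$ is smooth, and
$\partial_cd_c=-c^{-2}(1+s'(d_c))^{-1}$. This proves \eqref{dc}.

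Let $Q_c$ be the function $u$ for the parameter $\tau_c:=(d_c,s(d_c))$. It has
finite energy, and $\TW(Q_c)=0$ by Lemma \ref{mult}.

\section{Differentiability of the branch in $X_p$}\label{sD}

Fix $2<p<+\infty$ and $\sigma\in[3/4,1[$ with $\sigma>2/p$. We work in
$Y_p:=X_p\cap X_\infty$, with the sum of the two norms. This is a Banach
algebra without unit, and estimates in $Y_3$ cover the case $p=+\infty$ of
Theorem \ref{main}.

\begin{lemma}\label{Yp}
The following estimates hold.
\begin{itemize}
\item[(i)] If $f=\cO(\mu)$, then
$\|f\|_{Y_p}\leqslant K(\|\mu\|_{L^p}+\|\mu\|_{L^\infty})$.
\item[(ii)] If $f=\cO(1)$, then $\|fh\|_{Y_p}\leqslant K\|h\|_{Y_p}$.
\item[(iii)] If $\Phi\in\cE_*$, then
$\|\Phi\|_{Y_p}\leqslant Kd^\sigma\|\Phi\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $p(p-1)>2$, H\"older's inequality gives
$\|h/\ell\|_{L^{p-1}}\leqslant\|h\|_{L^p}\|\ell^{-1}\|_{L^{p(p-1)}}
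\leqslant K\|h\|_{L^p}$. This proves (i) and (ii).

For (iii), let $M:=d^\sigma\|\Phi\|_*$. We have
$\|\omega\nabla\Phi\|_{H^3}\leqslant K\|\Phi\|_*$ and
$(1+|x|)^\sigma\leqslant Kd^\sigma\omega$, so that
\[ \|(1+|x|)^\sigma\nabla\Phi\|_{L^2}+\|\nabla\Phi\|_{L^\infty}\leqslant KM . \]
By H\"older's inequality, $\|\nabla\Phi\|_{L^q}\leqslant KM$ for every
$q>2/(1+\sigma)$. This applies to $q=2p/(p+2)$ because $\sigma>2/p$, and
therefore to the larger exponent $p-1$. Sobolev's inequality provides a
constant $z\in\C$ with $\|\Phi-z\|_{L^p}\leqslant KM$. Both $\Phi/\ell$ and
$(\Phi-z)/\ell$ are in $L^2$, whereas $1/\ell$ is not, so $z=0$. Finally
$\|\Phi\|_{L^\infty}\leqslant K(\|\Phi\|_{L^p}+\|\nabla\Phi\|_{L^\infty})$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $d$ large, depending on $p$, Proposition \ref{fix} shows that the function
$\Phi_\tau$ of section \ref{sC} satisfies \eqref{Phi} with our present
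$\sigma$. As $d^\sigma\delta\leqslant K/d$, Lemma \ref{Yp} (ii) and (iii) show
that $\phi$ and $b$ are smooth in $\tau$ with values in $Y_p$, and are bounded
there by $K/d$ together with their first derivatives in $\tau$. The same is
true of $\beta V=\cO(\Lambda^{-2})$ by (i), since
$\|\Lambda^{-2}\|_{L^p}\leqslant Kd^{-2+2/p}$. The map
$\phi\mapsto e^{i\phi}-1$ is given by a convergent power series in $Y_p$. It
follows that
\[ \Gamma(\tau):=u-V=\beta V+b+(e^{i\phi}-1)(U+b) \]
is smooth in $\tau$ with values in $Y_p$, and that
\begin{equation}\label{Gamma}
 \|\Gamma(\tau)\|_{Y_p}+\|\partial_\tau\Gamma(\tau)\|_{Y_p}\leqslant\frac Kd .
\end{equation}

Next, $V-1\in Y_p$. Indeed $|V-1|\leqslant Kd/|x|$ for $|x|\geqslant2d$, and
$\nabla V=\cO(d/(\ell\Lambda))$. Since $\partial_dV=\cO(\ell^{-1})$, Lemma
\ref{Yp} (i) and Taylor's formula show that $d\mapsto V-1$ is smooth with
values in $Y_p$.

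We have $Q_c=V_{|d=d_c}+\Gamma_c$ with $\Gamma_c:=\Gamma(\tau_c)$. Hence
$c\mapsto Q_c-1$ is smooth from $]0,c_0(p)[$ to $Y_p$, and
$\|\Gamma_c\|_{Y_p}\leqslant Kc$. By the chain rule,
\[ \partial_cQ_c+\nu(c)\,\partial_dV_{|d=d_c}
   =-\nu(c)\big(\partial_d\Gamma+s'(d_c)\,\partial_s\Gamma\big)(\tau_c). \]
By \eqref{dc} and \eqref{Gamma}, the right side has norm at most $K/c$ in
$Y_p$.

Lastly, we decrease $c_0$ so that $c_0<c_0(3)$. For $0<c\leqslant c_0$, the
function $Q_c-1$ is then Lipschitz and belongs to $L^3$. Therefore $Q_c\to1$ at
infinity.
\end{proof}

\appendix

\section{Proof of Lemma \ref{profile}}\label{app}

Away from the origin, $\rho(x):=\rho_1(|x|)$ is a bounded solution of
\[ -\Delta\rho+(\rho^2-1+r^{-2})\rho=0 . \]
By interior elliptic estimates, each of its derivatives is bounded on
$\{r\geqslant1\}$. We argue by induction on $k=|\alpha|$, the case $k=0$ being
known. For $k\geqslant1$, Leibniz's rule and the induction hypothesis show that
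$f:=\partial^\alpha\rho$ satisfies
\[ |-\Delta f+(3\rho^2-1+r^{-2})f|\leqslant Kr^{-2-k}. \]
Choose $R>1$ such that, for $r\geqslant R$, we have $3\rho^2-1\geqslant1$ and
$(2+k)^2r^{-2}\leqslant1/2$. For $M$ large and any $\epsilon>0$, the function
$Mr^{-2-k}+\epsilon\ln r$ is then a supersolution on $\{r\geqslant R\}$. It
dominates $|f|$ on $\{r=R\}$ and near infinity. The maximum principle, followed
by $\epsilon\to0$, gives $|f|\leqslant Mr^{-2-k}$. The bound on
$V_{\pm1}=\rho e^{\pm i\theta}$ follows, since $V_{\pm1}$ is smooth and
$e^{\pm i\theta}$ is homogeneous of degree $0$. \qed

\end{document}
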